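\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Short Conversations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how much information is lost when an expert with a small bias advises a decision-maker on a multidimensional issue. Payoffs are quadratic, and the prior is any density on a convex body that is bounded above and away from zero. If the bias is constant, two rounds of cheap talk keep the loss within a multiple of the bias. The same holds for all state-dependent biases if and only if the prior has no continuous rotational symmetry. With such a symmetry, an arbitrarily small bias can cause a fixed loss under every protocol. For Lipschitz priors, no mediator improves on the linear rate. Finally, the second round is needed: in every dimension above one, there are an analytic prior and a constant bias for which the one-round loss vanishes at a polynomially slower rate.
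\end{abstract}

\section{Introduction}

An economist briefs a minister on how much relief to send to each of several regions. The two agree on almost everything, but the economist would spend slightly more on one region than the minister would. It is tempting to ignore so small a disagreement and to treat them as a team. When the decision is a single number and payoffs are smooth, this is justified: as the bias vanishes, the best equilibrium approaches full revelation \citep{spector}. When the decision has several dimensions, whatever the economist says about one region is evidence about the others, and the one-dimensional arguments do not apply.

In this paper we determine when a small bias causes only a small loss in the multidimensional quadratic version of the model of \citet{cs}. We assume no independence across dimensions and no parametric form for the prior. We compare one round of cheap talk, a conversation with two rounds, and communication through a mediator.

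Our main result is that two rounds keep the receiver's loss within a constant multiple of the size of the bias (Proposition \ref{p:main}). For a constant bias, this holds under every prior in our class. For an arbitrary state-dependent bias, it holds under every prior that is not invariant under a continuous family of rotations. The equilibria are exact and easy to describe. The sender names two categories of states, one of which contains the true state. A public lottery then decides whether she gets to say which one. Because she is indifferent about the second category she names, her choice can be arranged to offset the effect of the bias on the receiver's beliefs.

We next show that the result cannot be improved. If the prior has a continuous symmetry, there are arbitrarily small biases under which the loss stays above a fixed positive number, whatever the protocol (Proposition \ref{p:sym}). Hence symmetry is the only obstacle: either two rounds handle every small bias, or not even a mediator does (Corollary \ref{c:iff}). Moreover, under mild smoothness, a mediator also loses at least a constant multiple of the bias (Proposition \ref{p:lower}).

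Finally, we turn to a single round. For generic priors, its loss also vanishes with the bias (Proposition \ref{p:generic}). It need not, however, attain the rate of a conversation. In every dimension $n\ge2$ we exhibit an analytic prior and a constant bias of size $\eps$ for which every one-round equilibrium loses at least a multiple of $\eps^{(n+2)/(n+3)}$ (Proposition \ref{p:one}). Two is therefore the smallest number of rounds that always attains the linear rate under a constant bias.

\subsection{Related Literature}

Our starting point is \citet{bh}, who study a multidimensional state with quadratic loss and aligned preferences. They select equilibria in which the sender uses a one-dimensional score, show that such scores are essentially linear or coarsenings of linear ones, and identify the linear equilibrium scores under a normal prior. \citet{jmr} limit the number of messages instead, and \citet{lr26} limit the dimension of the receiver's response while letting the players weigh errors differently. In these papers the players have the same ideal action. We let the ideal actions differ slightly and ask how much communication survives when language is unrestricted.

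Closest in its question is the literature on small biases with a one-dimensional state. \citet{spector} and \citet{abc} prove convergence to full revelation, and \citet{dilme22} gives a first-order approximation of equilibrium. \citet{dilme23} shows that convergence can fail when preferences are not smooth, and \citet{filipovich} shows that the usual effect of the bias can be reversed when the state lies on a circle.

We also relate to work on multidimensional cheap talk with one biased sender. \citet{levy} show that spillovers across dimensions limit communication when the conflict is large. \citet{ch07,ch10} and \citet{semirat} construct informative equilibria despite large conflicts, and \citet{kgy} derive necessary conditions and characterize linear equilibria for independent, identically distributed coordinates. We know of no earlier result on almost full revelation that covers general multidimensional priors.

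Conversations with jointly controlled lotteries are studied by \citet{ah}. The idea of letting such a lottery decide whether the sender speaks again is due to \citet{km}. For a uniform one-dimensional state, \citet{ghps} show that two rounds match the best mediator when the bias is small. Our construction uses the lottery in a way specific to several dimensions: it lets the sender choose the direction in which risk is added to the action.\footnote{The proofs borrow several ideas. Obtaining an equilibrium by minimizing a common loss follows \citet{jmr} and \citet{bh}. The relocation argument in Lemma \ref{l:base} is familiar from optimal quantization \citep{gruber}. Obtaining positive stresses from an energy minimum, and resolving a balanced load into bars, are ideas from the theory of frameworks \citep{connelly,bgs}. Proposition \ref{p:sym} applies the logic of cyclical monotonicity \citep{rochet} to a rotation.}

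\section{Model}

\subsection{Setting}

\paragraph{Players and States.} A sender (she) observes a state $\theta\in\Theta$, and a receiver (he) chooses an action $a\in\reals^n$, where $n\ge2$. The set $\Theta\subset\reals^n$ is compact and convex with nonempty interior. The state has a density $f$ with $0<\inf_\Theta f\le\sup_\Theta f<\infty$. Unless we say otherwise, we place the origin at the mean, so that $\E[\theta]=0$.

\paragraph{Payoffs.} For a symmetric positive definite matrix $\Phi$, the receiver's and the sender's losses are
\[
(a-\theta)^\top\Phi(a-\theta)\qquad\text{and}\qquad (a-\theta-b(\theta))^\top\Phi(a-\theta-b(\theta)).
\]
The \emph{bias} $b:\Theta\to\reals^n$ is measurable, and its size is $\|b\|:=\sup_\theta|b(\theta)|<\infty$. Multiplying states, actions and biases by $\Phi^{1/2}$, we take $\Phi$ to be the identity. The receiver always chooses his posterior mean, so giving him a different matrix would not change the equilibria.

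\paragraph{Protocols.} With \emph{one round}, the sender sends a message and the receiver acts. With \emph{two rounds}, the players first send messages simultaneously, the sender then sends a second message, and the receiver acts. Message spaces are rich, and we study Perfect Bayesian Equilibria.

A \emph{mediated outcome} assigns to each state, measurably, a distribution $\nu(\cdot\mid\theta)$ over actions in $\Theta$ such that, for all $\theta,\theta'\in\Theta$,
\begin{gather}
\int|a-\theta-b(\theta)|^2\,\nu(da\mid\theta)\le\int|a-\theta-b(\theta)|^2\,\nu(da\mid\theta'),\tag{S-IC}\label{sic}\\
\E[\theta\mid a]=a\quad\text{almost surely}.\tag{R-BR}\label{rbr}
\end{gather}
Every equilibrium of a cheap-talk protocol of any length induces a mediated outcome \citep{myerson}.

The \emph{loss} of an outcome is $\E|a-\theta|^2$. Let $L_1(b)$, $L_2(b)$ and $L_M(b)$ be its infimum over one-round equilibria, two-round equilibria and mediated outcomes. Then $L_M\le L_2\le L_1$, and all three are zero when $b=0$.

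\subsection{Discussion of Symmetry}

\begin{definition}
A nonzero skew-symmetric matrix $\Omega$ is a \emph{continuous symmetry} of the prior if $e^{t\Omega}\theta$ has the same distribution as $\theta$ for every $t\in\reals$.
\end{definition}

The matrices $e^{t\Omega}$ are rotations about the mean, so they preserve the loss function as well as the prior. The uniform prior on a disc has a continuous symmetry. A prior on a square does not, and neither does a prior on an ellipse with unequal axes. Reflections and other isolated symmetries play no role in our results.

\section{Illustration in the Plane}\label{s:ill}

We first show why symmetry matters. Let $\theta$ be uniform on the unit disc, let $\Omega$ be the rotation by a quarter turn, and let $b(\theta)=\eps\Omega\theta$ with $\eps>0$. Suppose every type of the sender imitates the type obtained by rotating her state through a small angle $t$. The distribution of actions does not change. To first order, her expected loss falls by
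\[
-2t\E[a\cdot\Omega(\theta+\eps\Omega\theta)]=2t\eps\E|a|^2,
\]
where we used \eqref{rbr}. Unless $a=0$ almost surely, some types gain. So the receiver learns nothing of use, however small the bias and however long the players talk.

We next show what a second round offers. Under quadratic loss, the sender cares about a lottery over actions only through its mean and its total variance. Consider the two lotteries
\[
\begin{cases}(-\frac12,0)&\text{with probability }\frac45,\\ (2,0)&\text{with probability }\frac15,\end{cases}
\qquad\qquad
\begin{cases}(0,-\frac12)&\text{with probability }\frac45,\\ (0,2)&\text{with probability }\frac15.\end{cases}
\]
Both have mean $(0,0)$ and variance $1$, so every type is indifferent between them, whatever her bias. The first lottery arises if the sender says ``the state is near $(0,0)$ or near $(4,0)$'' and is asked, with probability $\frac45$, which is true. The second arises if she names $(0,4)$ in place of $(4,0)$.

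The receiver's optimality requires that the types near $(0,0)$ who choose the first lottery have mean $(-\frac12,0)$, and that those who choose the second have mean $(0,-\frac12)$. By changing how many types choose each, we can accommodate different means for the whole group without touching the sender's incentives. With one round, the sender's incentives pin down the partition of states and no such freedom exists.

\section{Analysis}

Section \ref{s:two} contains the main result. Section \ref{s:med} shows that neither its hypothesis nor its rate can be improved, and Section \ref{s:one} studies a single round. The proofs are in the appendix.

\subsection{Two Rounds}\label{s:two}

\begin{proposition}\label{p:main}
For every prior there is a constant $C$ with the following properties.
\begin{enumerate}
\item[(i)] $L_2(b)\le C\|b\|$ for every constant bias $b$.
\item[(ii)] If the prior has no continuous symmetry, $L_2(b)\le C\|b\|$ for every bias $b$.
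\end{enumerate}
\end{proposition}

Neither the density nor the bias needs to be continuous. The sender's expected loss is also of order $\|b\|$ as the bias vanishes.

The equilibrium uses $N$ \emph{categories}, with $N$ of order $\|b\|^{-n/2}$. Category $i$ promises an action with mean $p_i$ and variance $\sigma_i^2$. The sender picks her favorite category $i$, draws a decoy $j\ne i$, and announces the unordered pair $\{i,j\}$. If the lottery lets her speak again, she says which of the two she prefers. Under a constant bias, this second message is a binary coarsening of a linear score in the sense of \citet{bh}.

The proof has three steps. First, we construct such an equilibrium without bias, in which every pair is announced with positive probability. We find it by minimizing the common loss plus a penalty that depends on the categories only through the ratios $|p_i-p_j|/(\sigma_i+\sigma_j)$. The first-order conditions of this problem turn out to be the receiver's optimality conditions.

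Second, we introduce the bias. This disturbs $(n+1)N$ conditions, and we have the $N(N-1)/2$ pair frequencies with which to restore them. We show, with a bound that is uniform in $N$, that the frequencies can correct any small disturbance that satisfies a fixed number of aggregate conditions. There is one such condition for each way of translating, rotating or dilating all the categories together.

Third, we meet the aggregate conditions by slightly changing the means and variances. This is possible for every motion that does not preserve the prior. For a motion that does, the condition holds automatically when the bias is constant.

\subsection{Mediation}\label{s:med}

The example in Section \ref{s:ill} extends to every symmetric prior, and to every smooth bias that on average pushes along the symmetry.

\begin{proposition}\label{p:sym}
Let $\Omega$ be a continuous symmetry, and let $b$ be continuously differentiable with $\E[b(\theta)\cdot\Omega\theta]\ne0$. Then $\inf_{\eps\ne0}L_M(\eps b)>0$. If $b(\theta)=\Omega\theta$ and $\eps\neq0$, every mediated outcome under the bias $\eps b$ has $\Omega a=0$ almost surely.
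\end{proposition}

Propositions \ref{p:main} and \ref{p:sym} together give a characterization.

\begin{corollary}\label{c:iff}
The following are equivalent.
\begin{enumerate}
\item[(a)] The prior has no continuous symmetry.
\item[(b)] There is $C$ such that $L_2(b)\le C\|b\|$ for every bias $b$.
\item[(c)] $L_M(\eps b)\to0$ as $\eps\to0$ for every linear bias $b$.
\end{enumerate}
\end{corollary}

The condition is easy to check. Return for a moment to the original coordinates, and let $\Sigma$ be the covariance matrix of the state.

\begin{corollary}\label{c:eig}
If $\Phi\Sigma$ has $n$ distinct eigenvalues, then (a)--(c) hold. For elliptical priors, the converse is also true.
\end{corollary}

Indeed, once $\Phi$ is normalized, a continuous symmetry commutes with the covariance matrix, whose eigenvalues are those of $\Phi\Sigma$. If they are distinct, only the zero skew-symmetric matrix does so. If one is repeated, an elliptical prior is invariant under rotations of the corresponding eigenspace. \citet{bh} show that the eigenvectors of the same matrix are the equilibrium linear scores under a normal prior. For elliptical priors, then, a small bias can do lasting harm exactly when there is a continuum of such directions.

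The linear rate in Proposition \ref{p:main} is the best possible.

\begin{proposition}\label{p:lower}
Let $f$ be Lipschitz on $\Theta$, and let $b$ be twice continuously differentiable and not identically zero on $\Theta$. There is $c>0$ such that $L_M(\eps b)\ge c\eps$ for all small $\eps>0$.
\end{proposition}

When Propositions \ref{p:main} and \ref{p:lower} both apply, further rounds or a mediator reduce the loss by at most a bounded factor.

\subsection{One Round}\label{s:one}

For the next two results we drop the normalization $\E[\theta]=0$. Endow the continuous, strictly positive densities on $\Theta$ with the uniform metric, and call a property \emph{generic} if it holds on a countable intersection of open dense sets.

\begin{proposition}\label{p:generic}
For a generic prior, $\sup_{\|b\|\le\eps}L_1(b)\to0$ as $\eps\to0$.
\end{proposition}

One round can nevertheless be much worse than two. Let $e_1,\dots,e_n$ be the standard basis.

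\begin{proposition}\label{p:one}
Let $\Theta$ be the unit ball centered at $2e_1$, and let $f(\theta)$ be proportional to $|\theta|^{-2n-4}$. There is $c>0$ such that, for the constant bias $\eps e_2$ and all small $\eps>0$,
\[
L_1(\eps e_2)\ge c\,\eps^{\frac{n+2}{n+3}}.
\]
In particular, $L_1(\eps e_2)/L_2(\eps e_2)\to\infty$ as $\eps\to0$.
\end{proposition}

The reason is a hidden symmetry. With one round, a small loss means that all errors are small, so only the local shape of the partition matters. A conformal map of $\Theta$ preserves local shapes and rescales errors. In the example there is a family of conformal maps that rescales errors and probabilities in offsetting ways, and the bias pushes along this family. A conversation escapes the obstacle because it sometimes pools distant states, and conformal maps distort shapes at a distance.

\section{Conclusion}

With several dimensions, aligned preferences are a good approximation to almost aligned preferences unless the prior has a continuous symmetry. A short conversation is enough to obtain the best possible rate, and a single message is not always enough.

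Our construction relies on quadratic payoffs, which make the sender indifferent among decoys, and on a bounded state space. We have identified the order of the loss but not its leading constant. We also leave open whether the one-round loss vanishes for every prior without a continuous symmetry, and at what rate it does so for generic priors.

\begin{thebibliography}{99}\small
\bibitem[Agastya et~al.(2015)]{abc} Agastya, M., Bag, P.~K. and Chakraborty, I. (2015). Proximate preferences and almost full revelation in the Crawford--Sobel game. \emph{Economic Theory Bulletin} 3, 201--212.
\bibitem[Aumann and Hart(2003)]{ah} Aumann, R.~J. and Hart, S. (2003). Long cheap talk. \emph{Econometrica} 71, 1619--1660.
\bibitem[Bizzotto and Hancart(2025)]{bh} Bizzotto, J. and Hancart, N. (2025). Simple communication. arXiv preprint.
\bibitem[Bouchitt\'e et~al.(2008)]{bgs} Bouchitt\'e, G., Gangbo, W. and Seppecher, P. (2008). Michell trusses and lines of principal action. \emph{Mathematical Models and Methods in Applied Sciences} 18, 1571--1603.
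\bibitem[Chakraborty and Harbaugh(2007)]{ch07} Chakraborty, A. and Harbaugh, R. (2007). Comparative cheap talk. \emph{Journal of Economic Theory} 132, 70--94.
\bibitem[Chakraborty and Harbaugh(2010)]{ch10} Chakraborty, A. and Harbaugh, R. (2010). Persuasion by cheap talk. \emph{American Economic Review} 100, 2361--2382.
\bibitem[Connelly(1982)]{connelly} Connelly, R. (1982). Rigidity and energy. \emph{Inventiones Mathematicae} 66, 11--33.
\bibitem[Crandall et~al.(1992)]{cil} Crandall, M.~G., Ishii, H. and Lions, P.-L. (1992). User's guide to viscosity solutions of second order partial differential equations. \emph{Bulletin of the American Mathematical Society} 27, 1--67.
\bibitem[Crawford and Sobel(1982)]{cs} Crawford, V.~P. and Sobel, J. (1982). Strategic information transmission. \emph{Econometrica} 50, 1431--1451.
\bibitem[Dilm\'e(2022)]{dilme22} Dilm\'e, F. (2022). Strategic communication with a small conflict of interest. \emph{Games and Economic Behavior} 134, 1--19.
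\bibitem[Dilm\'e(2023)]{dilme23} Dilm\'e, F. (2023). Communication between unbiased agents. \emph{Games and Economic Behavior} 142, 613--622.
\bibitem[Filipovich(2007)]{filipovich} Filipovich, D. (2007). Cheap talk on the circle. Society for Economic Dynamics, Meeting Paper 114.
\bibitem[Goltsman et~al.(2009)]{ghps} Goltsman, M., H\"orner, J., Pavlov, G. and Squintani, F. (2009). Mediation, arbitration and negotiation. \emph{Journal of Economic Theory} 144, 1397--1420.
\bibitem[Gruber(2004)]{gruber} Gruber, P.~M. (2004). Optimum quantization and its applications. \emph{Advances in Mathematics} 186, 456--497.
\bibitem[J\"ager et~al.(2011)]{jmr} J\"ager, G., Metzger, L.~P. and Riedel, F. (2011). Voronoi languages. \emph{Games and Economic Behavior} 73, 517--537.
\bibitem[Kaz{\i}kl{\i} et~al.(2021)]{kgy} Kaz{\i}kl{\i}, E., Gezici, S. and Y\"uksel, S. (2021). Signaling games in multiple dimensions: geometric properties of equilibrium solutions. arXiv:2108.05240.
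\bibitem[Krishna and Morgan(2004)]{km} Krishna, V. and Morgan, J. (2004). The art of conversation: eliciting information from experts through multi-stage communication. \emph{Journal of Economic Theory} 117, 147--179.
\bibitem[Levy and Razin(2007)]{levy} Levy, G. and Razin, R. (2007). On the limits of communication in multidimensional cheap talk: a comment. \emph{Econometrica} 75, 885--893.
\bibitem[Lipnowski and Ravid(2026)]{lr26} Lipnowski, E. and Ravid, D. (2026). Communicating about endogenous issues. arXiv:2609.00380.
\bibitem[Myerson(1986)]{myerson} Myerson, R.~B. (1986). Multistage games with communication. \emph{Econometrica} 54, 323--358.
\bibitem[Rochet(1987)]{rochet} Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16, 191--200.
\bibitem[Rockafellar and Wets(1998)]{rw} Rockafellar, R.~T. and Wets, R.~J.-B. (1998). \emph{Variational Analysis}. Springer.
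\bibitem[S\'emirat(2019)]{semirat} S\'emirat, S. (2019). Strategic information transmission despite conflict. \emph{International Journal of Game Theory} 48, 921--956.
\bibitem[Spector(2000)]{spector} Spector, D. (2000). Pure communication between agents with close preferences. \emph{Economics Letters} 66, 171--178.
\end{thebibliography}

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\renewcommand{\thelemma}{A\arabic{lemma}}

\section{Proof of Proposition \ref{p:main}}

The letters $c$ and $C$ denote positive constants that may change from line to line. In this section they never depend on the number of categories or on the bias. We write $B(x,r)$ for an open ball. By convexity of $\Theta$ and the lower bound on $f$,
\begin{equation}\label{vol}
\Pr(\theta\in B(x,r))\ge cr^n\qquad\text{for }x\in\Theta\text{ and }0<r\le\diam\Theta+1.
\end{equation}

A \emph{menu} consists of $N$ categories $(p_i,\sigma_i)\in\reals^n\times(0,\infty)$ with distinct $p_i$. Let
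\[
d_{ij}:=|p_i-p_j|,\qquad q_i(x):=|x-p_i|^2+\sigma_i^2 .
\]
An \emph{assignment} is a list of measurable functions $\chi_i:\Theta\to[0,1]$ that sum to one. It is \emph{optimal for $b$} if, almost surely, $\chi_i(\theta)>0$ only when $i$ minimizes $q_i(\theta+b(\theta))$. Let $m_i:=\E[\chi_i]$.

\subsection*{The conversation}

For $i\ne j$, define
\[
\tau_{ij}:=\frac{(\sigma_i+\sigma_j)^2}{(\sigma_i+\sigma_j)^2+d_{ij}^2},\qquad
a_{ij}:=\frac{\sigma_jp_i+\sigma_ip_j}{\sigma_i+\sigma_j},\qquad
y_{ij}:=p_i+\frac{\sigma_i(\sigma_i+\sigma_j)}{d_{ij}^2}(p_i-p_j).
\]
Note that $\tau_{ij}=\tau_{ji}$ and $a_{ij}=a_{ji}$. Since $a_{ij}-p_i=-\sigma_i(p_i-p_j)/(\sigma_i+\sigma_j)$, direct calculation shows that the lottery giving $a_{ij}$ with probability $\tau_{ij}$ and $y_{ij}$ otherwise has mean $p_i$ and total variance $\sigma_i^2$. Moreover,
\begin{equation}\label{pool}
\frac{\sigma_jy_{ij}+\sigma_iy_{ji}}{\sigma_i+\sigma_j}=a_{ij}.
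\end{equation}

\begin{lemma}\label{l:conv}
Fix a menu, an assignment $\chi$ that is optimal for $b$, and $r>0$. Let $\mu_r:=\int_{B(0,r)}x_1^2\,dx$. Suppose that:
\begin{enumerate}
\item[(a)] there are numbers $t_{ij}=t_{ji}>0$ such that, for every $i$,
\begin{equation}\label{bal}
\sigma_im_i=\sum_{j\ne i}t_{ij},\qquad
\E[\chi_i(\theta)(\theta-p_i)]=\sum_{j\ne i}t_{ij}\frac{\sigma_i+\sigma_j}{d_{ij}^2}(p_i-p_j);
\end{equation}
\item[(b)] for every $i$, we have $B(p_i,r)\subset\Theta$, $\chi_i=1$ on this ball, and
\[2rm_i\max_{j\neq i}|y_{ij}-p_i|\le\mu_r\inf f.\]
\end{enumerate}
Then there is a two-round equilibrium with loss $\sum_i\E[\chi_i(\theta)q_i(\theta)]$.
\end{lemma}

\begin{proof}
Let $\bar\theta_i:=\E[\chi_i\theta]/m_i$ and $\pi_{ij}:=t_{ij}/(\sigma_im_i)$. By \eqref{bal}, $\sum_j\pi_{ij}=1$ and $\sum_j\pi_{ij}y_{ij}=\bar\theta_i$. In particular, $|y_{ij}-\bar\theta_i|\le2\max_k|y_{ik}-p_i|$. Define
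\[
\chi_{ij}(\theta):=\pi_{ij}\left[\chi_i(\theta)+\frac{m_i\,(y_{ij}-\bar\theta_i)\cdot(\theta-p_i)}{\mu_rf(\theta)}\,\mathbf 1_{B(p_i,r)}(\theta)\right].
\]
By (b), $\chi_{ij}\ge0$. We also have
\begin{equation}\label{split}
\sum_{j\ne i}\chi_{ij}=\chi_i,\qquad \E[\chi_{ij}]=\frac{t_{ij}}{\sigma_i},\qquad \E[\chi_{ij}\theta]=\frac{t_{ij}}{\sigma_i}\,y_{ij}.
\end{equation}

In round one, type $\theta$ draws $(i,j)$ with probability $\chi_{ij}(\theta)$ and announces the unordered pair $\{i,j\}$.\footnote{The null set of types for which $\chi$ is not optimal pick an optimal category and any decoy.} Each player also announces an independent uniform number in $[0,1)$. If the sum of the two numbers modulo one is below $\tau_{ij}$, the sender sends a fixed second message and the receiver chooses $a_{ij}$ regardless of it. Otherwise the sender names $i$, and the receiver chooses $y_{ij}$ after hearing $i$ and $y_{ji}$ after hearing $j$. A sender who deviated in round one names whichever of the two she prefers. Any other message is treated as a fixed on-path message.

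Neither player can affect the distribution of the sum. By \eqref{split} and \eqref{pool}, the receiver's action is always his posterior mean. A sender who announces $\{i,j\}$ and plans to name $i$ has expected loss $q_i(\theta+b(\theta))$, which does not depend on $j$. As $\chi$ is optimal, no plan does better than the prescribed one. The two plans available after $\{i,j\}$ differ only when she is asked to speak, an event of positive probability, so her second message is optimal too. Given $\theta$ and $i$, the receiver's expected loss is $q_i(\theta)$.
\end{proof}

We now rescale \eqref{bal}. Let $N$ be even and let
\[
h:=N^{-1/n},\qquad \eta:=\kappa h,\qquad s_i:=\sigma_i/\eta,\qquad z_i:=(p_i,s_i),
\]
where $\kappa\in(0,1]$ will be fixed later. For $z=(p,s)$ and $z'=(p',s')$, define the vectors in $\reals\times\reals^n$
\[
v(z,z'):=\bigl(|p-p'|^2,\,-(s+s')(p-p')\bigr),\qquad
g_i:=N\bigl(m_is_i,\,-\eta^{-2}\E[\chi_i(\theta)(\theta-p_i)]\bigr).
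\]
With $t_{ij}=\eta T_{ij}d_{ij}^2/N^2$, condition \eqref{bal} becomes
\begin{equation}\label{bal2}
g_i=\frac1N\sum_{j}T_{ij}\,v(z_i,z_j)\qquad\text{for every }i .
\end{equation}
The diagonal of $T$ is irrelevant because $v(z,z)=0$.

A \emph{motion} is a vector field $\varphi(x)=x_0+\Omega x+\lambda x$ with $x_0\in\reals^n$, $\Omega$ skew-symmetric and $\lambda\in\reals$. Let $\omega_\varphi(z):=(\lambda s,\varphi(p))$. Then
\begin{equation}\label{mode}
v(z,z')\cdot\omega_\varphi(z)+v(z',z)\cdot\omega_\varphi(z')=0 .
\end{equation}
Hence, for symmetric $T$, the right-hand side of \eqref{bal2} is orthogonal to $(\omega_\varphi(z_i))_i$. The left-hand side is orthogonal to this vector if and only if $H_\varphi=0$, where
\begin{equation}\label{agg}
H_\varphi:=\sum_i\E\Bigl[\chi_i(\theta)\bigl((\theta-p_i)\cdot\varphi(p_i)-\lambda\sigma_i^2\bigr)\Bigr].
\end{equation}

\subsection*{A solution without bias}

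\begin{lemma}\label{l:base}
There are $\kappa_0,c_1,C_1>0$ and disjoint compact intervals $I_1,I_2\subset(0,C_1]$ such that, for every $\kappa\le\kappa_0$ and all large even $N$, there are a menu and an assignment $\chi^0$, optimal for $b=0$, that satisfy:
\begin{enumerate}
\item[(i)] $d_{ij}\ge c_1h$, $B(p_i,c_1h)\subset\Theta$, $c_1\le Nm_i\le C_1$, and $\min_iq_i\le C_1h^2$ on $\Theta$;
\item[(ii)] half of the $s_i$ lie in $I_1$ and the other half lie in $I_2$;
\item[(iii)] equation \eqref{bal2} holds for a symmetric $T$ with $c_1\le T_{ij}\le C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_i=1$ for half of the indices and $w_i=w\in(0,1]$ for the others. Write $q:=\min_iq_i$, and minimize
\[
F:=\E[q(\theta)]+\frac{\eta^4}{N^2}\sum_{i<j}w_iw_j\frac{d_{ij}^2}{(\sigma_i+\sigma_j)^2}
\]
over $(p_i,\sigma_i)_i\in(\Theta\times[0,1])^N$. We read $0/0$ as $0$ and a positive number over $0$ as $\infty$. Then $F$ is lower semicontinuous, so a minimizer exists. Fix one, and let $\chi^0$ assign each state to a single minimizer of $q_i$. We call the states assigned to $i$ its \emph{cell}. Until the last step, constants are independent of both $\kappa$ and $w$.

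Let $R^2:=\max_\Theta q$. The balls of radius $R$ around the $N$ points $p_i$ cover $\Theta$, so $R\ge c_0h$ for some $c_0>0$. Take $\kappa\le c_0/4$. There are $N$ points of $\Theta$ such that every state is within $Ch$ of one of them. Using these points with $\sigma_i=\eta$ shows that $\E[q]\le F\le Ch^2$.

\emph{Step 1: every category is useful.} Let $q^{-i}:=\min_{j\ne i}q_j$ and $\Delta_i:=\E[q^{-i}-q]$. The integrand vanishes outside cell $i$. Let $x^*$ maximize $q$, and replace category $i$ by $(x^*,\eta)$. The function $\sqrt q$ is 1-Lipschitz. So on $\Theta\cap B(x^*,R/4)$ we have $q^{-i}\ge q\ge9R^2/16$, while the new category has loss at most $R^2/8$. By \eqref{vol}, the first term of $F$ rises by at most $\Delta_i-cR^{n+2}$. The second rises by at most $C\eta^2/N=C\kappa^2h^{n+2}$. For small $\kappa$, minimality gives
\begin{equation}\label{useful}
\Delta_i\ge cR^{n+2}\ge ch^{n+2}\qquad\text{for every }i.
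\end{equation}

\emph{Step 2: the cells have size of order $h$.} At least $N/2$ indices satisfy both $m_i\le4/N$ and $\E[\chi^0_iq]\le4\E[q]/N$. By a volume count, two of them satisfy $d_{ij}\le Ch$. Label them so that $\sigma_j\le\sigma_i$. Then $q_j\le2q_i+2d_{ij}^2$, so $\Delta_i\le Ch^{n+2}$. By \eqref{useful}, $R\le Ch$. Every cell $i$ lies within distance $R$ of $p_i$, so $m_i\le Ch^n$.

For large $N$ and any $i$, some $x\in\Theta$ has $|x-p_i|=2R$. There $q_i(x)>R^2$, so $q^{-i}(x)\le R^2$. As $\sqrt{q^{-i}}$ is 1-Lipschitz, $q^{-i}\le16R^2$ on cell $i$. Hence $\Delta_i\le16R^2m_i$, and \eqref{useful} gives $m_i\ge ch^n$.

\emph{Step 3: first-order conditions.} The $p_i$ are distinct, since $p_i=p_j$ and $\sigma_j\le\sigma_i$ would give $\Delta_i=0$. So ties have probability zero, and $\E[q]$ has partial derivatives $2\sigma_im_i$ in $\sigma_i$ and $-2\E[\chi^0_i(\theta-p_i)]$ in $p_i$. As $F$ is finite, $\sigma_i+\sigma_j>0$ for $i\neq j$. At $\sigma_i=0$ the derivative of $F$ in $\sigma_i$ would be negative, so $\sigma_i>0$. Also $\sigma_i\le R<1$. Projecting the points $p_i$ onto $\Theta$ weakly lowers both terms of $F$, so the constraint $p_i\in\Theta$ can be dropped. All partial derivatives of $F$ therefore vanish:
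\[
Nm_is_i=\frac1N\sum_{j\ne i}\frac{w_iw_jd_{ij}^2}{(s_i+s_j)^3},\qquad
\frac{N}{\eta^2}\E[\chi^0_i(\theta-p_i)]=\frac1N\sum_{j\ne i}\frac{w_iw_j(p_i-p_j)}{(s_i+s_j)^2}.
\]
This is \eqref{bal2} with $T_{ij}=w_iw_j/(s_i+s_j)^3$.

\emph{Step 4: remaining bounds.} The first equation gives $cs_i\le Cw_i/s_i^3$, so $s_i\le Cw_i^{1/4}$. On cell $i$ we have $q^{-i}-q\le q_j-q_i\le2Rd_{ij}+d_{ij}^2+C\kappa^2h^2$ for each $j\ne i$. With \eqref{useful} and $m_i\le Ch^n$, this gives $d_{ij}\ge ch$ for small $\kappa$.

A ball of radius $\rho$ thus contains at most $C(\rho+h)^nN$ of the points. So, for large $N$, at least $N/4$ indices $j$ have $w_j=1$ and $d_{ij}\ge c$. The first equation now gives $s_i\ge cw_i$. Fix $w$ so small that $I_1:=[c,C]$ and $I_2:=[cw,Cw^{1/4}]$ are disjoint. This proves (ii) and (iii).

Finally, the part of cell $i$ within distance $t$ of any hyperplane has probability at most $Cth^{n-1}$. As $m_i\ge ch^n$, the mean of the cell is at distance at least $ch$ from every supporting hyperplane of $\Theta$. By the second equation, $p_i$ is within $C\eta^2$ of that mean. Hence $B(p_i,ch)\subset\Theta$ for large $N$.
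\end{proof}

\subsection*{Adjusting the pair frequencies}

Fix $c_*,C_*>0$ and disjoint compact intervals $J_1,J_2\subset(0,\infty)$. Call $(z_i)_{i\le N}$ \emph{regular} if the points $p_i$ lie in $\Theta$, $d_{ij}\ge c_*h$ for $i\ne j$, every state is within $C_*h$ of some $p_i$, and each of $J_1$ and $J_2$ contains half of the $s_i$.

\begin{lemma}\label{l:rigid}
There is $K$ such that the following holds for all large even $N$ and every regular $(z_i)$. If $\gamma_1,\dots,\gamma_N\in\reals^{n+1}$ satisfy $\sum_i\gamma_i\cdot\omega_\varphi(z_i)=0$ for every motion $\varphi$, then there is a symmetric $T'$ with
\[
\frac1N\sum_jT'_{ij}\,v(z_i,z_j)=\gamma_i\quad\text{for every }i,\qquad \max_{i,j}|T'_{ij}|\le K\max_i|\gamma_i| .
\]
\end{lemma}

\begin{proof}
For $u=(u_i)\in(\reals^{n+1})^N$, let $\|u\|:=\max_i|u_i|$ and
\[
(\mathcal Du)_{ij}:=v(z_i,z_j)\cdot u_i+v(z_j,z_i)\cdot u_j,\qquad
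(\mathcal Au)_i:=\frac1N\sum_j(\mathcal Du)_{ij}\,v(z_i,z_j).
\]
The matrix $\mathcal Du$ is symmetric, and
\begin{equation}\label{form}
\frac1N\sum_iu'_i\cdot(\mathcal Au)_i=\frac1{2N^2}\sum_{i,j}(\mathcal Du)_{ij}(\mathcal Du')_{ij}.
\end{equation}
By \eqref{mode}, $\mathcal A$ maps into the orthogonal complement $X$ of the vectors $(\omega_\varphi(z_i))_i$. It suffices to show that $\|u\|\le C\|\mathcal Au\|$ on $X$, uniformly over large $N$ and regular $(z_i)$. Then $\mathcal A$ is a bijection of $X$, and we take $T'=\mathcal Du$ with $\mathcal Au=\gamma$.

Suppose not. Then there are regular configurations with $N\to\infty$ and vectors $u^N\in X$ with $\|u^N\|=1$ and $\|\mathcal Au^N\|\to0$. Along a subsequence, the empirical distribution $\Gamma_N$ of the $z_i$ converges to a distribution $\Gamma$ on the compact set $Z:=\Theta\times(J_1\cup J_2)$. Let $S$ be its support. By regularity, the $p$-marginal of $\Gamma$ has no atoms and has support $\Theta$. So $S$ projects onto $\Theta$. It also meets both $\Theta\times J_1$ and $\Theta\times J_2$.

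\emph{Step 1: $u^N$ has a continuous limit.} Write $(\mathcal Au^N)_i=M_N(z_i)u^N_i+k_N(z_i)$, where
\[
M_N(z):=\int v(z,z')v(z,z')^\top d\Gamma_N(z'),\qquad
k_N(z):=\frac1N\sum_j\bigl(v(z_j,z)\cdot u^N_j\bigr)v(z,z_j).
\]
These are polynomials in $z$ of bounded degree with bounded coefficients. Along a further subsequence they converge uniformly on $Z$ to $M$ and $k$, with $M(z)=\int v(z,z')v(z,z')^\top d\Gamma(z')$.

The matrix $M(z)$ is positive definite for every $z\in Z$. Indeed, if $(\alpha,\beta)$ is in its kernel, then $\alpha|p-p'|^2=(s+s')\beta\cdot(p-p')$ for all $z'\in S$. Hence $|\beta\cdot(p-p')|\le C|p-p'|^2$ for all $p'\in\Theta$. Moving $p'$ toward $p$ along a segment shows that $\beta\cdot(p-p')=0$ for all $p'\in\Theta$. So $\beta=0$, and then $\alpha=0$.

It follows that $\max_i|u_i^N-u(z_i)|\to0$, where $u:=-M^{-1}k$ is continuous on $Z$. Write $u(z)=(\alpha(z),\beta(z))$. In the limit, $u$ is orthogonal in $L^2(\Gamma)$ to every $\omega_\varphi$. By \eqref{form} and continuity, for all $z,z'\in S$,
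\begin{equation}\label{kernel}
\bigl(\alpha(z)+\alpha(z')\bigr)|p-p'|^2=(s+s')\bigl(\beta(z)-\beta(z')\bigr)\cdot(p-p').
\end{equation}

\emph{Step 2: every continuous solution of \eqref{kernel} equals some $\omega_\varphi$ on $S$.} The projections of $S\cap(\Theta\times J_1)$ and $S\cap(\Theta\times J_2)$ are closed and nonempty, and they cover the connected set $\Theta$. They therefore share a point $p^0$, and $S$ contains $z^1=(p^0,s^1)$ and $z^2=(p^0,s^2)$ with $s^1\ne s^2$.

Subtracting some $\omega_\varphi$ from the solution, we may assume $\alpha(z^1)=\alpha(z^2)=:\alpha_0$. Apply \eqref{kernel} with $z'=z^1$ and with $z'=z^2$. For all $z\in S$,
\[
\bigl(\alpha(z)+\alpha_0\bigr)|p-p^0|^2\left(\frac1{s+s^1}-\frac1{s+s^2}\right)=\bigl(\beta(z^2)-\beta(z^1)\bigr)\cdot(p-p^0).
\]
The left side is at most $C|p-p^0|^2$ in absolute value, so, as in Step 1, $\beta(z^1)=\beta(z^2)$. Hence $\alpha(z)=-\alpha_0$ whenever $p\ne p^0$. Such points are dense in $S$ because the $p$-marginal has no atoms. By continuity, $\alpha_0=-\alpha_0$, and so $\alpha=0$ on $S$.

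Equation \eqref{kernel} now reads $(\beta(z)-\beta(z'))\cdot(p-p')=0$. Take $n+1$ points of $S$ with affinely independent projections. The affine function of $p$ that agrees with $\beta$ at these points has a skew-symmetric linear part. After we subtract it, $\beta(z)$ is orthogonal to $p-p'$ for each of the $n+1$ projections $p'$. These vectors span $\reals^n$, so $\beta=0$ on $S$.

\emph{Step 3: conclusion.} By Step 2 and orthogonality, $u=0$ on $S$. Then $k(z)=\int(v(z',z)\cdot u(z'))v(z,z')\,d\Gamma(z')=0$, so $u=0$ on all of $Z$. This contradicts $\|u^N\|=1$.
\end{proof}

\subsection*{The aggregate conditions}

\begin{lemma}\label{l:agg}
Fix $\kappa\le\kappa_0$. There are $\delta_1,C>0$ such that the following holds for all large even $N$. Let $\eps:=\|b\|\le\delta_1\eta^2$, and suppose that $b$ is constant or that the prior has no continuous symmetry. Then there are a menu $(\hat p_i,\hat\sigma_i)_i$ and an assignment $\chi$, optimal for $b$, such that $H_\varphi=0$ for every motion $\varphi$ and
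\begin{equation}\label{close}
|\hat p_i-p_i|\le C\eps,\qquad |\hat s_i-s_i|+N|\hat m_i-m_i|+|\hat g_i-g_i|\le C\eps/\eta^2 .
\end{equation}
Here hats refer to the new menu and $\chi$, and symbols without hats refer to Lemma \ref{l:base}.
\end{lemma}

\begin{proof}
For a motion $\varphi$ and a smooth function $\psi$ on $\reals^n$, let
\[
G_\varphi(\psi):=\E[\nabla\psi(\theta)\cdot\varphi(\theta)-2\lambda\psi(\theta)].
\]
Let $\mathcal K$ be the space of motions with $G_\varphi\equiv0$. If $\varphi\in\mathcal K$, constant $\psi$ gives $\lambda=0$ and linear $\psi$ gives $x_0=0$. Then $\frac{d}{dt}\E[\psi(e^{t\Omega}\theta)]=G_\varphi(\psi\circ e^{t\Omega})=0$ for every $\psi$. So each nonzero element of $\mathcal K$ is of the form $\varphi(x)=\Omega x$ for a continuous symmetry $\Omega$.

Take a basis $(\varphi_k)$ of a complement of $\mathcal K$. The functionals $G_{\varphi_k}$ are linearly independent. Hence there are smooth, compactly supported functions $\psi_l$ with $G_{\varphi_k}(\psi_l)$ equal to $1$ if $k=l$ and to $0$ otherwise. These choices do not depend on $N$ or $b$.

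For a vector $\xi$, let $\psi:=\sum_l\xi_l\psi_l$ and define
\[
\hat p_i:=p_i-\nabla\psi(p_i),\qquad \hat\sigma_i^2:=\sigma_i^2+2\psi(p_i)-|\nabla\psi(p_i)|^2,
\]
so that $\hat q_i(x)=q_i(x)+2\psi(p_i)+2\nabla\psi(p_i)\cdot(x-p_i)$. Suppose $|\xi|,\eps\le\delta_0\eta^2$, where $\delta_0\le1$ is small enough that this is a menu with $\hat\sigma_i^2\ge\sigma_i^2/2$. Let $\chi$ be any assignment for it that is optimal for $b$.

\emph{Step 1: few types change category.} Let $\theta$ be in the original cell $i$, and let $\chi_j(\theta)>0$. Write $x=\theta+b(\theta)$. Then $\hat q_j(x)\le\hat q_i(x)\le Ch^2$, so $\theta$ is within $Ch$ of both $p_i$ and $p_j$. For $k\in\{i,j\}$, Taylor's formula gives
\[
\hat q_k(x)=q_k(\theta)+|b(\theta)|^2+2\psi(x)+O(\eps h+|\xi|h^2).
\]
Hence $0\le q_j(\theta)-q_i(\theta)\le C(\eps h+|\xi|h^2)$. If $j\ne i$, the function $q_j-q_i$ is affine with slope $2d_{ij}\ge2c_1h$. So $\theta$ lies in a slab of width $C(\eps+|\xi|h)$ that depends only on $i$ and $j$. Each $p_i$ has a bounded number of points $p_j$ within $Ch$. Therefore
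\begin{equation}\label{switch}
\E|\chi_i-\chi_i^0|\le Ch^{n-1}(\eps+|\xi|h).
\end{equation}
Wherever $\chi_i$ or $\chi_i^0$ is positive, $|\theta-\hat p_i|\le Ch$. It follows that
\begin{equation}\label{close2}
|\hat p_i-p_i|\le C|\xi|,\qquad |\hat s_i-s_i|+N|\hat m_i-m_i|+|\hat g_i-g_i|\le C(\eps+|\xi|)/\eta^2.
\end{equation}

\emph{Step 2: the aggregates.} Let $H_\varphi(\xi,\chi)$ be \eqref{agg} for the new menu. By Lemma \ref{l:base}(iii), $H_\varphi(0,\chi^0)=0$. The factor multiplying $\chi_i$ in \eqref{agg} is $O(h)$, so \eqref{switch} gives $H_\varphi(\xi,\chi)=H_\varphi(\xi,\chi^0)+O(\eps+|\xi|h)$. On the original cell $i$, passing from the old menu to the new one changes this factor by
\[
\nabla\psi(p_i)\cdot\varphi(p_i)-2\lambda\psi(p_i)+O(|\xi|h)=\nabla\psi(\theta)\cdot\varphi(\theta)-2\lambda\psi(\theta)+O(|\xi|h).
\]
Thus $H_\varphi(\xi,\chi)=G_\varphi(\psi)+O(\eps+|\xi|h)$. Writing $H:=(H_{\varphi_k})_k$, we obtain $C_0\ge1$ such that
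\[
|\xi-H(\xi,\chi)|\le C_0(\eps+|\xi|h).
\]

\emph{Step 3: a fixed point.} Let $\delta_1:=\delta_0/(2C_0)$, and let $N$ be so large that $2C_0h\le1$. The correspondence
\[
\xi\mapsto\{\xi-H(\xi,\chi):\chi\text{ is optimal for }b\text{ in the menu }\xi\}
\]
maps the ball $|\xi|\le2C_0\eps$ into itself and has nonempty convex values. Its graph is closed. Indeed, the set of assignments is weak$^*$ compact, and optimality is the condition
\[
\sum_i\E\Bigl[\chi_i(\theta)\Bigl(\hat q_i-\min_j\hat q_j\Bigr)(\theta+b(\theta))\Bigr]=0,
\]
which, like $H$, is preserved under joint limits in $(\xi,\chi)$. By Kakutani's theorem, $H(\xi,\chi)=0$ for some $\xi$ in the ball and some optimal $\chi$. Then \eqref{close2} gives \eqref{close}.

\emph{Step 4: symmetries.} As $H_\varphi$ is linear in $\varphi$, we are done if $\mathcal K=\{0\}$. Otherwise $b$ is constant. Let $\varphi(x)=\Omega x$ belong to $\mathcal K$, and let $Q(\theta):=\min_i\hat q_i(\theta+b)$. This function is Lipschitz on $\Theta$, with $\nabla Q=2\sum_i\chi_i(\theta)(\theta+b-\hat p_i)$ almost surely. Since $\E[Q(e^{t\Omega}\theta)]$ is constant in $t$, we have $\E[\nabla Q\cdot\Omega\theta]=0$. Using $\theta\cdot\Omega\theta=0$ and $\E[\theta]=0$,
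\[
H_\varphi=\sum_i\E[\chi_i\,\theta\cdot\Omega\hat p_i]=-\sum_i\E[\chi_i\,\hat p_i\cdot\Omega\theta]=\tfrac12\E[\nabla Q\cdot\Omega\theta]=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
We first choose $\kappa$. Let $r:=c_1h/16$, and consider any menu and optimal assignment with
\begin{equation}\label{room}
\hat d_{ij}\ge c_1h/2,\qquad \hat\sigma_i\le2C_1\kappa h,\qquad N\hat m_i\le2C_1,\qquad B(\hat p_i,r)\subset\Theta,\qquad \|b\|\le r .
\end{equation}
For $\theta\in B(\hat p_i,r)$, the point $\theta+b(\theta)$ is within $c_1h/8$ of $\hat p_i$ and at least $3c_1h/8$ from every other $\hat p_j$. So $\chi_i=1$ on this ball if $\kappa$ is small. Moreover, $|\hat y_{ij}-\hat p_i|\le16C_1^2\kappa^2h/c_1$. The left side of the inequality in Lemma \ref{l:conv}(b) is then at most $C\kappa^2h^{n+2}$, while the right side equals $ch^{n+2}$. We can therefore fix $\kappa\le\kappa_0$ such that \eqref{room} implies (b).

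Now let $N$ be large and let $\eps=\|b\|\le\delta\eta^2$, where $\delta\le\delta_1$ is small. Take the menu and assignment of Lemma \ref{l:agg}. By \eqref{close}, they satisfy \eqref{room}. Moreover, $(\hat z_i)$ is regular, with fixed constants $c_*,C_*$ and with $J_1,J_2$ fixed disjoint neighborhoods of $I_1,I_2$. With $T$ from Lemma \ref{l:base}, let
\[
\gamma_i:=\hat g_i-\frac1N\sum_jT_{ij}\,v(\hat z_i,\hat z_j).
\]
By \eqref{close} and Lemma \ref{l:base}(iii), $|\gamma_i|\le C\delta$. By \eqref{mode} and $H_\varphi=0$, the vector $\gamma$ is orthogonal to $(\omega_\varphi(\hat z_i))_i$ for every motion. Lemma \ref{l:rigid} gives a symmetric $T'$ with $|T'_{ij}|\le KC\delta$ such that $T+T'$ solves \eqref{bal2} for the new menu. Fix $\delta$ so small that $KC\delta<c_1$. Then $T+T'$ is positive, so Lemma \ref{l:conv}(a) holds. We obtain a two-round equilibrium with loss $\sum_i\E[\chi_i\hat q_i(\theta)]\le Ch^2$.

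Given a small $\eps>0$, let $N$ be the largest even integer with $\eps\le\delta\kappa^2N^{-2/n}$. Then $h^2\le C\eps$, so $L_2(b)\le C\eps$. For $\eps$ bounded away from zero, babbling gives the same bound with a larger constant. For $\eps=0$, full revelation is an equilibrium.
\end{proof}

\section{Proofs of Propositions \ref{p:sym} and \ref{p:lower}}

Fix a mediated outcome under the bias $\eps b$, and let $L$ be its loss. Write $x(\theta):=\theta+\eps b(\theta)$, and let $\bar a(\theta)$ be the mean of $\nu(\cdot\mid\theta)$.

\begin{proof}[Proof of Proposition \ref{p:sym}]
The rotation $e^{t\Omega}$ preserves the prior and hence its support $\Theta$. Apply \eqref{sic} with $\theta'=e^{t\Omega}\theta$ and take expectations. The terms in $|a|^2$ cancel, and a change of variables gives
\[
\E[\bar a(\theta)\cdot x(\theta)]\ge\E[\bar a(\theta)\cdot x(e^{-t\Omega}\theta)]\qquad\text{for all }t .
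\]
The right side is differentiable and is maximized at $t=0$. So $\E[a\cdot(\Omega\theta+\eps Db(\theta)\Omega\theta)]=0$. By \eqref{rbr}, $\E[a\cdot\Omega\theta]=\E[a\cdot\Omega a]=0$. As $\eps\ne0$,
\begin{equation}\label{torque}
\E[a\cdot Db(\theta)\Omega\theta]=0 .
\end{equation}
The expectation of $e^{t\Omega}\theta\cdot b(e^{t\Omega}\theta)$ is constant in $t$, so $\E[b\cdot\Omega\theta]=-\E[\theta\cdot Db\,\Omega\theta]$. With \eqref{torque}, this gives $\E[b\cdot\Omega\theta]=\E[(a-\theta)\cdot Db\,\Omega\theta]$. By the Cauchy--Schwarz inequality,
\[
\bigl(\E[b\cdot\Omega\theta]\bigr)^2\le L\,\E|Db\,\Omega\theta|^2,
\]
which bounds $L$ below independently of $\eps$. If $b(\theta)=\Omega\theta$, then \eqref{torque} and \eqref{rbr} give $0=\E[a\cdot\Omega^2a]=-\E|\Omega a|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
Let $W(\theta):=\frac12\int|a-x(\theta)|^2\nu(da\mid\theta)$. By \eqref{sic}, $W$ is the minimum of a family of smooth, uniformly Lipschitz functions. Hence $\nabla W=Dx^\top(x-\bar a)$ almost everywhere.

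Choose a smooth vector field $\zeta$, compactly supported in the interior of $\Theta$, with $\E[b\cdot\zeta]>0$. For small $\eps$, the field $\varphi:=(Dx)^{-1}\zeta$ and its derivative are bounded uniformly in $\eps$. Integrating by parts,
\[
\E[(x-a)\cdot\zeta(\theta)]=\E[\nabla W\cdot\varphi]=-\int W\operatorname{div}(f\varphi)\,d\theta\le C\E[W]\le C(L+\eps^2).
\]
By \eqref{rbr}, $\E[(\theta-a)\cdot\zeta(\theta)]=\E[(\theta-a)\cdot(\zeta(\theta)-\zeta(a))]\ge-CL$. Subtracting gives $\eps\E[b\cdot\zeta]\le C(L+\eps^2)$, and the claim follows.
\end{proof}

\section{Proof of Proposition \ref{p:generic}}

We use two standard facts about a function $G$ that is semiconcave and continuously differentiable near a point $p^*$. First, $\nabla G$ is differentiable almost everywhere near $p^*$ \citep[Theorem 13.51]{rw}. Second, suppose $p^*$ is a strict local minimum and $\rho>0$. Then the points within $\rho$ of $p^*$ at which $G(p)+\xi\cdot p$ has a local minimum for some $|\xi|\le\rho$ form a set of positive measure \citep[Lemma A.3]{cil}.

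\begin{proof}
For $\delta>0$, let $U_\delta$ be the set of densities that have a neighborhood and an $\eps>0$ such that $L_1(b)<\delta$ throughout the neighborhood whenever $\|b\|\le\eps$. This set is open, and the conclusion holds on $\bigcap_kU_{1/k}$. It remains to show that $U_\delta$ is dense.

Fix $f$, and let $V_f(p):=\int\min_i|\theta-p_i|^2f(\theta)\,d\theta$ for $p\in(\reals^n)^N$. Take $N$ with $\min V_f<\delta/2$, and let $p^*$ be a minimizer. Its points are distinct and its cells have positive probability, since otherwise relocating a point would lower $V_f$. Each point is the mean of its cell and so is interior to $\Theta$. Near $p^*$, the function $V_f$ is semiconcave and continuously differentiable.

Choose $r>0$ such that $B(p_i^*,r)\subset\Theta$ lies in cell $i$ for every $p$ near $p^*$. Let $\beta$ be a smooth radial density supported in $B(0,r)$. Adding
\[
\sum_i\Bigl[t\beta(\theta-p_i^*)+\tfrac12\xi_i\cdot\nabla\beta(\theta-p_i^*)\Bigr]
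\]
to $f$ adds $t|p-p^*|^2+\xi\cdot p$ and a constant to $V_f$ near $p^*$.

First add $t|p-p^*|^2$ for a small $t>0$. By the two facts, adding a further small linear term yields a local minimum $\hat p$ near $p^*$ at which the gradient is differentiable. Then add $t|p-\hat p|^2$, which makes the Hessian at $\hat p$ positive definite. After normalizing, we have a density $\hat f$, as close to $f$ as we wish, and a small closed ball $Y$ around $\hat p$ such that $V_{\hat f}<\delta$ on $Y$ and $\nabla V_{\hat f}(p)\cdot(p-\hat p)>0$ on the boundary of $Y$.

Now take a density near $\hat f$ and a bias with $\|b\|\le\eps$. For $p\in Y$, let $\chi$ be any assignment of types to actions $p_i$ nearest to $\theta+b(\theta)$, and let $P(p,\chi):=(2\E[\chi_i(p_i-\theta)])_i$. Such an assignment differs from the unbiased one only within $\eps$ of a bisecting hyperplane. So $P$ is uniformly close to $\nabla V_{\hat f}(p)$ when the neighborhood and $\eps$ are small.

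For small $\rho>0$, the correspondence $p\mapsto\{p-\rho P(p,\chi)\}$ then maps $Y$ into itself. As in Lemma \ref{l:agg}, it has convex values and a closed graph. At a fixed point $P=0$, so each $p_i$ is the mean of the types who choose it. This is a one-round equilibrium, and its loss is below $\delta$. Hence $\hat f\in U_\delta$.
\end{proof}

\section{Proof of Proposition \ref{p:one}}

\begin{proof}
Consider the conformal vector field
\[
\zeta(x):=2x_2x-|x|^2e_2+\tfrac32(x_1e_2-x_2e_1).
\]
The symmetric part of $D\zeta(x)$ is $2x_2I$, and $\zeta(x)\cdot x=x_2|x|^2$. Hence
\[
\operatorname{div}(f\zeta)=\bigl(2n-(2n+4)\bigr)x_2f=-4x_2f,\qquad
\zeta(x)\cdot(x-2e_1)=x_2\bigl(|x-2e_1|^2-1\bigr).
\]
The second identity shows that $\zeta$ is tangent to the boundary of $\Theta$. So, for every Lipschitz function $W$,
\begin{equation}\label{ibp}
\E[\nabla W\cdot\zeta]=4\E[\theta_2W].
\end{equation}
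Taking $W=\theta_2$ gives $\E[\zeta_2(\theta)]=4\E[\theta_2^2]>0$. As $\zeta$ is quadratic, we also have, for all $\theta$ and $y$,
\begin{equation}\label{expand}
y\cdot\zeta(\theta-y)=y\cdot\zeta(\theta)-2\theta_2|y|^2+y_2|y|^2 .
\end{equation}

Fix a one-round equilibrium with loss $L$ and $\eps\le1$. Let $A\subset\Theta$ be the set of actions the sender can induce. Write $p:=a-\eps e_2$ and $y:=\theta-p$. The sender's optimality says that $p$ is a nearest point to $\theta$ in $A-\eps e_2$. So the function $W(\theta):=\frac12\dist(\theta,A-\eps e_2)^2$ satisfies $W=\frac12|y|^2$ and $\nabla W=y$ almost surely.

By \eqref{ibp}, the first two terms on the right of \eqref{expand} cancel in expectation. By \eqref{rbr}, $\E[y\mid p]=\eps e_2$. Therefore
\begin{equation}\label{cubic}
\eps\E[\zeta_2(p)]=\E[y\cdot\zeta(p)]=\E[y_2|y|^2].
\end{equation}

Let $\Lambda:=\E|y|^2=L+\eps^2$ and $R:=\max_{\theta\in\Theta}\dist(\theta,A-\eps e_2)$. The distance is at least $R/2$ on a ball of radius $R/2$ around a maximizer, so \eqref{vol} gives $\Lambda\ge cR^{n+2}$. Also $|\E[\zeta_2(p)]-\E[\zeta_2(\theta)]|\le C\sqrt\Lambda$. Thus either $\Lambda$ exceeds a positive constant, or $\E[\zeta_2(p)]\ge2\E[\theta_2^2]$. In the latter case, \eqref{cubic} gives
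\[
\eps\le CR\Lambda\le C\Lambda^{\frac{n+3}{n+2}}.
\]
In both cases $L=\Lambda-\eps^2\ge c\,\eps^{(n+2)/(n+3)}$ for small $\eps$. The last claim follows from Proposition \ref{p:main}(i).
\end{proof}

\end{document}
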